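\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\R}{\ensuremath{\mathbf R}}
\newcommand*{\di}{\mathrm d}
\newcommand*{\TB}{\overline{tb}}

\begin{document}

\title{Maximal Thurston--Bennequin number of strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collari and Lisca conjectured that the maximal Thurston--Bennequin number of a strongly invertible knot need not be attained by a strongly invertible Legendrian knot. They also conjectured that a Legendrian knot of such a type can be isotopic to its reversed mirror and still have no strongly invertible position. We prove both conjectures. For a class of symmetric alternating diagrams we find the equivariant maximum exactly, by constructing a symmetric front that has a ruling once two copies of the axis are added to it. Every integer $g\ge2$ is the difference between the ordinary and the equivariant maximum of some hyperbolic alternating knot.
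\end{abstract}

The half turn $\tau(x,y,z)=(x,-y,-z)$ preserves the standard contact structure\footnote{This is the kernel of $\di z-y\,\di x$ on $\R^3$. Fronts are drawn in the $xz$--plane, where the descending strand of a crossing is the overpass and $tb$ is the writhe minus the number of right cusps. See \cite{etn} for background.} and reflects front diagrams in the $x$--axis. A Legendrian knot is \emph{strongly invertible} if it is invariant under $\tau$ and meets the axis in two points. Collari and Lisca \cite{CL} introduced these knots, together with an equivariant version of the maximal Thurston--Bennequin number $\TB$.

Recall that a strong inversion of a knot $K$ is an orientation-preserving involution $h$ of $(S^3,K)$ whose fixed circle meets $K$ twice. Two pairs $(K,h)$ are equivalent if an orientation-preserving diffeomorphism of $S^3$ carries one to the other. Let $\TB(K,h)$ be the largest value of $tb(\Lambda)$ among strongly invertible Legendrian knots with $(\Lambda,\tau)$ equivalent to $(K,h)$, and let $\TB_e(K)$ be the maximum of these numbers over all $h$. Clearly $\TB_e(K)\le\TB(K)$. Equality is shown in \cite{CL} for infinitely many examples, and two conjectures are made there.
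\begin{enumerate}
\item[(I)] Some strongly invertible knot has $\TB_e(K)<\TB(K)$.
\item[(II)] Some strongly invertible knot has a Legendrian representative $\Lambda$ that is Legendrian isotopic to its reversed mirror $-\tau(\Lambda)$, but not to any strongly invertible Legendrian knot.
\end{enumerate}
An upper bound for $tb$ that depends only on the knot type of $K$ cannot prove (I), since it also applies to $\TB(K)$. As far as we know, both conjectures have remained open.

The ordinary invariant is well understood for alternating knots. Ng \cite{ng} computed it by putting the Tait graph in a rectilinear position, called a Mondrian diagram, from which a front can be read off. K\'alm\'an \cite{kal} extended the construction to $+$adequate links, a class that also includes the positive links treated by Tanaka \cite{tanaka}. He certified maximality by exhibiting a ruling, and along the way he showed that the top and the bottom of a Mondrian diagram can be prescribed. The certificate is Rutherford's theorem \cite{ruth}: \emph{if a front has an ungraded ruling then, for any orientation, it attains the Kauffman bound and so maximizes $tb$ in its oriented link type.}

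We apply K\'alm\'an's method to one half of a symmetric diagram. Doubling the result gives a symmetric front, which is usually far from maximal and so has no ruling. However, it does have one after two parallel copies of the axis are added. The axis is a Legendrian unknot with $tb=-1$ for every strongly invertible Legendrian knot, so this ruling bounds $tb$ for all of them.\footnote{Thus the loss is an instance of a phenomenon found by Mohnke \cite{mohnke}: the components of a link cannot always be made maximal simultaneously. Rulings of parallel copies are also a familiar tool; see for example \cite{NR}.}

\begin{definition}[\cite{CP,fuchs}]\label{def:ruling}
An \emph{ungraded ruling} of a front is a set of crossings, the \emph{switches}, with the following property. Splicing the switches horizontally decomposes the front into \emph{eyes}, each made of two arcs that run from a left cusp to a right cusp and meet nowhere else. At each switch two different eyes meet, and the intervals that they span on the vertical line through the switch are nested or disjoint.
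\end{definition}

We describe fronts by words, read from left to right, with the strands of each vertical slice numbered from the top. The letters $l_i$, $r_i$ and $s_i$ stand for a left cusp, a right cusp and a crossing involving strands $i$ and $i+1$. The eyes of a ruling divide the strands of each slice into pairs. A switch, written $\bar s_i$, leaves the pairing unchanged, and any other crossing $s_i$ interchanges $i$ and $i+1$ in it.

The \emph{$+$splicing} of a crossing is the one that is horizontal when the overpass descends. Applying it to all crossings of a diagram $D$ produces the \emph{state circles}, whose number we denote by $|s_+(D)|$. If $D\subset S^2$ is a reduced alternating knot diagram, then the state circles bound the regions of one color in the checkerboard coloring. We call these regions black. By \cite{ng} and \cite[Corollary 6]{kal}, the knot then satisfies
\begin{equation}\label{eq:tb}
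\TB(K)=\mathrm{writhe}(D)-|s_+(D)|.
\end{equation}

Suppose now that $K$ is strongly inverted by $\tau$ and that its projection $D$ to the $xz$--plane is reduced and alternating. The two fixed points of $K$ divide the axis, completed by the point $\infty$, into two arcs. One of them runs through black regions and crossings, and the other through white regions and crossings. A symmetric region meets the axis in a single interval.

\begin{definition}\label{def:clasped}
Such a diagram is \emph{clasped} if
\begin{enumerate}
\item[(a)] the white arc of the axis lies in a single region, which is a bigon, and
\item[(b)] the regions along the black arc can be labeled $e_0,e_1,\dots,e_k$, in order, so that no crossing off the axis joins two of $e_1,\dots,e_k$.
\end{enumerate}
\end{definition}

Here $k\ge1$ is the number of crossings on the axis. The two corners of the bigon are interchanged by $\tau$, and both join $e_0$ to $e_k$.

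\begin{remark}\label{rem:twist}
The simplest clasped diagrams have no other crossings off the axis. These are the standard diagrams of the twist knots, drawn with the axis running along the twists and through the clasp. They are not enough for (I), because $\TB_e$ takes every strong inversion into account, and twist knots have a second one.
\end{remark}

\begin{theorem}\label{thm:main}
If $(K,\tau)$ has a clasped diagram with $k$ crossings on the axis, then
\[\TB(K,\tau)=\TB(K)-k+1.\]
\end{theorem}

The front that attains this value is assembled from a Mondrian diagram, its reflection, and the three symmetric pieces
\[O=l_1l_3s_2s_1s_3,\qquad W=l_1l_5s_2s_4s_3r_4r_2,\qquad C=s_1s_3r_2r_1\]
of Figure \ref{fig:pieces}. In each word, only the strands of the piece itself are numbered.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=.7pt]
\draw[dotted] (-.4,0)--(11,0);
\foreach \e in {1,-1}{
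 \begin{scope}[yscale=\e]
  \draw (2.2,.3)--(1.9,.3)--(1.3,.9)--(.4,.9)--(0,.6)--(.4,.3)--(.6,.3)--(1.2,-.3)--(1.3,-.3)--(1.9,-.9)--(2.2,-.9);
  \draw (3.8,.5)--(6,.5)--(4.2,-.9)--(6.6,-.9);
  \draw (8.2,.9)--(8.4,.9)--(9,.3)--(9.3,.3)--(9.7,0);
  \draw (8.2,.3)--(8.4,.3)--(9,.9)--(9.6,.9)--(10.6,0);
 \end{scope}}
\node at (1.1,-1.4) {$O$};
\node at (5.2,-1.4) {$W$};
\node at (9.4,-1.4) {$C$};
\end{tikzpicture}
\caption{The three pieces. Corners at which a strand turns back are cusps, and the dotted line is the axis.}
\label{fig:pieces}
\end{figure}

\begin{proof}
We first construct the front. Move $D$ equivariantly on $S^2$ so that $e_0$ contains $\infty$, and so that along the axis we meet $e_1,\dots,e_k$ and then the bigon from left to right. Define a plane graph $H$ as follows. Its vertices are $u=e_0$, a single vertex $l$ into which $e_1,\dots,e_k$ are merged, and the black regions lying above the axis, say $N$ in number. Its edges are the crossings above the axis, together with the crossing on the axis between $e_0$ and $e_1$. The graph $H$ is connected, and by (b) it has no loops. The face of $H$ that contains the lower half-plane is bounded by just two edges, both joining $u$ to $l$. The left one is the crossing on the axis, and the right one is the upper corner of the bigon.

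A Mondrian diagram consists of disjoint horizontal segments and disjoint vertical segments, where each vertical segment joins two horizontal ones and meets no others. By \cite[Lemma 5]{kal}, a loopless plane graph with two marked vertices on its unbounded face is obtained from a Mondrian diagram by contracting the horizontal segments, with the marked vertices coming from the top and the bottom segment. Apply this to $H$, with $u$ at the top and $l$ at the bottom. The two special edges run from bottom to top and enclose everything else. Erase them. The remaining vertical segments that start on $l$ come, from left to right, from $e_1$, then from $e_2$, and so on. Mark $k-1$ points on $l$ that separate these $k$ groups, some of which may be empty.

Place this picture above the axis. Thicken each horizontal segment other than $u$ and $l$ into a thin eye, regard $u$ and $l$ as strands $T$ and $t$, and replace each vertical segment by a crossing of the two strands that it joins. Add the reflected picture below the axis, and write $B$ and $b$ for the images of $T$ and $t$. Insert a copy of $W$ into the strands $t,b$ at each marked point. Finally, close the four strands $T,t,b,B$ by $O$ on the left and by $C$ on the right. The result is the front of a Legendrian $\Lambda_0$ that is invariant under $\tau$ and meets the axis only at the two cusps of $C$.

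Each of $O$ and $W$ consists of two arcs without self-crossings. These are interchanged by $\tau$, and one of them is the overpass at all three crossings. We may therefore push the two arcs equivariantly to opposite sides of the plane $y=0$ and straighten them there, until only the crossing on the axis is left. This does not change the writhe. For $W$, the remaining crossing has an ascending overpass, so its $+$splicing is vertical: it ends one region $e_i$ and begins the next. For $O$, the remaining tangle is isotopic to $l_1l_2s_1$. Its $+$splicing joins $T$ to $B$ and $t$ to $b$, which are the boundaries of $e_0$ and $e_1$. All other crossings are spliced horizontally. The simplified diagram thus has the same black regions as $D$, joined by crossings in the same way. Hence $(\Lambda_0,\tau)$ is equivalent to $(K,\tau)$, and the front has the same writhe as $D$.

The front has $2N+2(k-1)+2$ right cusps, whereas $|s_+(D)|=2N+k+1$. By \eqref{eq:tb},
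\[tb(\Lambda_0)=\TB(K)-k+1.\]

It remains to show that no symmetric representative does better. Let $\Lambda$ be any strongly invertible Legendrian knot. Take a long interval of the axis that extends beyond $\Lambda$ in both directions. Let $f$ be a $C^1$--small function on it that is a nonzero constant near each of the two fixed points of $\Lambda$. Let $U$ be the Legendrian unknot whose front is an eye, with the graph $z=f(x)$ as its upper arc and with its lower arc far below $\Lambda$. Then $tb(U)=-1$. At a fixed point $\Lambda$ is tangent to the $y$--direction, so nearby it meets the plane $y=0$ only at that point. It follows that $U$ is disjoint from $\Lambda$.

Topologically, $U$ is the fixed circle of $\tau$, pushed off $\Lambda$ at the two points where they meet. At each point there are two sides to push to, and the sign of $f$ selects either one. We thus obtain four links $\Lambda\cup U$, and an equivalence of strong inversions carries these, up to isotopy, to the corresponding four links of the other knot. Let $U'$ be a very small vertical translate of $U$, oriented oppositely to $U$. Then $U\cup U'$ is the boundary of an annulus around $U$ with framing $-1$, so the type of $\Lambda\cup U\cup U'$ is determined by that of $\Lambda\cup U$. Since $lk(U,U')=1$ and $lk(\Lambda,U\cup U')=0$, we have
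\begin{equation}\label{eq:link}
tb(\Lambda\cup U\cup U')=tb(\Lambda)-1-1+2=tb(\Lambda).
\end{equation}

For $\Lambda_0$, choose $f$ to be positive near the inner cusp of $C$, negative near the outer cusp, and zero outside two small neighborhoods of these. Call the resulting link $L_0=\Lambda_0\cup U\cup U'$. Lemma \ref{lem:ruling}, which we prove next, says that its front has a ruling. If $(\Lambda,\tau)$ is equivalent to $(\Lambda_0,\tau)$, then one of the four Legendrian links built from $\Lambda$ is smoothly isotopic to $L_0$, with suitable orientations. Rutherford's theorem and \eqref{eq:link} now give $tb(\Lambda)\le tb(L_0)=tb(\Lambda_0)$.
\end{proof}

\begin{lemma}\label{lem:ruling}
The front of $L_0$ has an ungraded ruling.
\end{lemma}

\begin{proof}
Let $a_1,a_2$ be the upper arcs of $U\cup U'$ and $c_1,c_2$ the lower arcs, each listed from the top. We may assume that $a_1$ passes just above, and $a_2$ just below, each crossing of $\Lambda_0$ that lies on the axis. Between the pieces $O$, $W$ and $C$, the strands other than those of the thin eyes appear in the order
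\[T,\ t,\ a_1,\ a_2,\ b,\ B,\ c_1,\ c_2.\]
There we use the pairing $(18)(23)(45)(67)$, that is, the pairs $(T,c_2)$, $(t,a_1)$, $(a_2,b)$ and $(B,c_1)$. Each thin eye is an eye of the ruling, and every crossing that comes from a vertical segment is a switch. The interval of $(T,c_2)$ contains the intervals of all other eyes, and those are pairwise disjoint. So these switches are allowed.

We must extend the ruling across the three kinds of pieces. In the tables below, the first column, read downward, is the word of the front with its switches barred. The second column is the pairing after each step. The third column lists the two eyes that meet at each switch of that step.

At the left end, the first two rows are the left cusps of $U\cup U'$ and the crossing next to them. The other rows are $O$, with $a_1$ and $a_2$ running through it.
\[
\begin{array}{l|l|l}
l_1l_3 & (12)(34) & \\
s_2 & (13)(24) & \\
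l_1l_5 & (12)(37)(48)(56) & \\
\bar s_2\bar s_4 & (12)(37)(48)(56) & (12),(37);\ \ (48),(56)\\
s_3 & (12)(38)(47)(56) & \\
s_2s_4 & (13)(28)(46)(57) & \\
s_1s_5 & (18)(23)(45)(67) &
\end{array}
\]

A copy of $W$ involves only the strands $t,a_1,a_2,b$. If we number just these, the pairing on its left is $(12)(34)$, and it is restored on the right.
\[
\begin{array}{l|l|l}
l_1l_7 & (12)(34)(56)(78) & \\
s_2s_6 & (13)(24)(57)(68) & \\
s_3s_5 & (14)(23)(58)(67) & \\
\bar s_4 & (14)(23)(58)(67) & (14),(58)\\
\bar s_3\bar s_5 & (14)(23)(58)(67) & (23),(14);\ \ (58),(67)\\
r_6r_2 & (12)(34) &
\end{array}
\]

At the right end we start from $(18)(23)(45)(67)$. The first row consists of the two corners of the bigon, only one of which is a switch. Then $a_1$ and $a_2$ pass above the inner cusp and below the outer cusp of $C$. The last two rows close up $U\cup U'$.
\[
\begin{array}{l|l|l}
s_1\bar s_5 & (13)(28)(45)(67) & (45),(67)\\
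s_2 & (12)(38)(45)(67) & \\
\bar s_3r_4 & (12)(36)(45) & (38),(45)\\
s_3 & (12)(35)(46) & \\
\bar s_2r_1 & (13)(24) & (12),(35)\\
s_2 & (12)(34) & \\
r_3r_1 & \varnothing &
\end{array}
\]

In all three tables, every crossing involves two different pairs, every right cusp joins the two strands of one pair, and the two intervals at every switch are nested or disjoint. This is what Definition \ref{def:ruling} requires.
\end{proof}

To pass from $\TB(K,\tau)$ to $\TB_e(K)$, we need knots with only one strong inversion. For $k\ge3$, let $G_k$ be the following plane graph. On the axis, draw a path $e_0,e_1,\dots,e_k$. Put a vertex $v$ above the axis and its reflection $v'$ below, and join both to $e_0$, $e_1$ and $e_k$. Then join $e_0$ to $e_k$ by two edges, one passing above $v$ and one below $v'$. Thus $G_k$ is the graph of a triangular bipyramid in which one equatorial edge is subdivided and another is doubled. Let $D_k$ be the alternating diagram whose black Tait graph is $G_k$. It has $k+8$ crossings. Its determinant, the number of spanning trees of $G_k$, is $66k-27$. This is odd, so $D_k$ represents a knot $K_k$, and $D_k$ is a clasped diagram of it.

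\begin{corollary}\label{cor:conj}
For every $k\ge3$, the knot $K_k$ is hyperbolic, alternating and strongly invertible, and
\[\TB_e(K_k)=\TB(K_k)-k+1.\]
If in addition $k\equiv1\pmod4$, then $K_k$ has a Legendrian representative $\Lambda$ with maximal $tb$ that is Legendrian isotopic to $-\tau(\Lambda)$. Neither $\Lambda$ nor any knot obtained from it by fewer than $k-1$ stabilizations is Legendrian isotopic to a strongly invertible one. In particular, conjectures {\rm(I)} and {\rm(II)} are true.
\end{corollary}

\begin{proof}
The diagram $D_k$ is reduced, prime and alternating, and it is not the standard diagram of a $(2,n)$ torus knot. So $K_k$ is hyperbolic by Menasco's theorem \cite{men}.

By the flyping theorem \cite{MT}, every orientation-preserving homeomorphism of $(S^3,K_k)$ is isotopic to a composite of flypes and of flat homeomorphisms, that is, ones induced by homeomorphisms of the projection sphere. The graph of the bipyramid is $3$--connected. Hence any circle that meets $D_k$ in four points has on one side only a row of crossings, possibly empty, from a single twist region. A flype therefore takes place within one twist region, possibly after the whole diagram has been turned over, and such a flype is isotopic to a flat homeomorphism. It follows that every symmetry is induced by an automorphism of the plane graph $G_k$, which may reverse the orientation of the sphere.

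The only vertex of degree $4$ in $G_k$ is $e_1$. The vertices of degree $5$ are $e_0$ and $e_k$, and since $k\ge3$, only $e_0$ is adjacent to $e_1$. So every automorphism fixes the edge $e_0e_1$ and its endpoints, and is either the identity or the reflection in the axis. The orientation-preserving symmetry group of $K_k$ thus has order two and is generated by $\tau$, which reverses the knot. In particular $K_k$ has neither a cyclic nor a free period $2$. An invertible hyperbolic knot with no such period has exactly one strong inversion up to equivalence \cite{sak}. Therefore $\TB_e(K_k)=\TB(K_k,\tau)$, and Theorem \ref{thm:main} gives the formula.

Now let $k=4j+1$. In the front $\Lambda_0$ constructed from $D_k$, the $4j$ copies of $W$ are consecutive. Delete them, letting $t$ and $b$ run straight through a box around the axis. We may view these two strands as two small vertical translates of a segment of the axis. Replace that segment by an arc $\gamma$ with $j$ positive and $j$ negative stabilizations, and replace $t$ and $b$ by the corresponding translates of $\gamma$. Call the result $\Lambda$.

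Each zigzag of $\gamma$ contributes two right cusps and two crossings. Topologically it gives $t$ and $b$ a full twist, of the same handedness as two copies of $W$. So $\Lambda$ represents $K_k$, and its front has the same writhe as $D_k$. It has $4+4j=k+3=|s_+(D_k)|$ right cusps, so $tb(\Lambda)=\TB(K_k)$ by \eqref{eq:tb}.

Outside the box, $\tau$ preserves $\Lambda$ and reverses its orientation. Inside, it replaces $\gamma$ by $\tau(\gamma)$, which again has $j$ stabilizations of each sign. Stabilizations commute, so $\gamma$ and $\tau(\gamma)$ are Legendrian isotopic within the box, relative to their ends. Sufficiently close translates follow this isotopy, and so $\Lambda$ is Legendrian isotopic to $-\tau(\Lambda)$. Finally, after fewer than $k-1$ stabilizations the Thurston--Bennequin number of $\Lambda$ still exceeds $\TB_e(K_k)$.
\end{proof}

Theorem \ref{thm:main} does not determine $\TB_e$ for all alternating knots. Condition (b) is what allows the regions $e_1,\dots,e_k$ to sit in a row at the bottom of the Mondrian diagram. Condition (a) supplies the crossing at which the strand $T$ parts from $c_2$ in the last table. We do not know a formula that holds without them.

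\begin{example}
The diagram $D_3$ has $11$ crossings, writhe $3$ and six state circles. Hence $\TB(K_3)=-3$, while every strongly invertible Legendrian representative of $K_3$ has $tb\le-5$, and this value is attained. The knot $K_5$, with $13$ crossings, is the first in our family to which the second half of Corollary \ref{cor:conj} applies. For a fixed inversion, a loss occurs much earlier. The figure-eight knot has $\TB=-3$ and a clasped diagram with $k=2$, as in Remark \ref{rem:twist}, so for that inversion $\TB(4_1,\tau)=-4$.
\end{example}

\end{document}
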